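\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prob}{Problem}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\F}{{\cal F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\vv}{{\bf v}}

\begin{document}

\title{The unavoidable graphs of clique decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-decomposition of a graph $G$ is a collection of $k$-sets of vertices covering every pair of vertices exactly once.
A $k$-vertex graph $H$ is {\em avoidable} if every large graph of admissible order has a $k$-decomposition in which only an $o(1)$
fraction of the sets induce $H$. Yuster proved that almost all graphs are avoidable and asked which ones are.
We solve this problem for all $k \ge 5$: the only unavoidable graphs are
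$$
K_k\,,\quad K_{1,k-1}\,,\quad K_{2,3}\,,\quad K_{3,4}
$$
and their complements. The classification extends to edge-colorings with any number of colors.
For $k=4$ we prove that $C_4$ is avoidable, as Yuster suggested, and we leave undecided only one graph and its complement.

The proof converts an obstruction to decomposition into a configuration of Euclidean vectors.
The same method gives a lower bound, in terms of graphs on just $k+1$ vertices, for every vector clique decomposition problem.
\end{abstract}

\section{Introduction}

Partitioning the edges of $K_n$ into cliques of a given order $k$ is one of the oldest problems in combinatorics.
Kirkman \cite{kirkman} solved it for $k=3$, Erd\H{o}s and Hanani \cite{EH} solved it approximately for every $k$, and
Wilson \cite{wilson} showed that for large $n$ it suffices that $k-1$ divides $n-1$ and $\binom{k}{2}$ divides $\binom{n}{2}$.
If the $n$ points are the vertices of a graph $G$, then the vertex sets of the cliques form a {\em $k$-decomposition} of $G$, and each of them
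induces a member of $\F_k$, the set of all graphs on $k$ vertices. How much control do we have over the graphs that appear?

Yuster \cite{Y-vector} formalized the question as follows. Given $\vv \in {\mathbb R}^{\F_k}$, the value of a $k$-decomposition is the average
of $\vv_{G[S]}$ over its sets $S$. Let $\nu_\vv(G)$ be the largest value of a $k$-decomposition of $G$, and let $\nu_\vv$ be the limit, over admissible
$n$, of the minimum of $\nu_\vv(G)$ over all $n$-vertex graphs.
A {\em fractional} $k$-decomposition assigns nonnegative weights to the $k$-sets so that each pair receives total weight $1$.
Using weighted averages one defines $\nu^*_\vv(G)$, and its minimum $\nu^*_\vv(n)$ over all $n$-vertex graphs.
It is proved in \cite{Y-vector} that
\begin{equation}\label{e:frac}
\nu^*_\vv(n) \mbox{ is non-decreasing in $n$ and tends to } \nu_\vv\,,
\end{equation}
and that a $k$-decomposition of value $\nu_\vv-o(1)$ can be found in polynomial time.
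These definitions and results apply also to tournaments and to edge-colorings of complete graphs.

A family $\F \subseteq \F_k$ is {\em avoidable} if $\nu_\vv=1$, where $\vv$ is the indicator vector of $\F_k \setminus \F$.
Thus, every large graph of admissible order has a $k$-decomposition in which only an $o(1)$ fraction of the sets induce members of $\F$.
A graph $H$ is avoidable if $\{H\}$ is. This notion is called {\em essentially avoidable} in \cite{Y-vector}.
It implies the version introduced in \cite{Y-pieces}, which asks only for an almost perfect packing.

The problem of determining the avoidable families, and in particular the avoidable graphs, was posed in \cite[Problem 1]{Y-pieces}.
It is shown in \cite{Y-pieces,Y-vector} that the unavoidable graphs form an $o(1)$ fraction of $\F_k$, and that a graph is avoidable if both it and its complement
are Eulerian. On the other hand, by \cite[Proposition 1.1]{Y-pieces}, the graphs
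\begin{equation}\label{e:list}
K_k\,,\quad K_{1,k-1}\,,\quad K_{2,3}\,,\quad K_{3,4}\,,\quad K_4^- \quad \mbox{and their complements}
\end{equation}
are unavoidable, even in the packing sense. Here $K_4^-$ is $K_4$ minus an edge.
No avoidable graph on four vertices was known, and $C_4$ was proposed as a candidate in \cite[Section 4]{Y-vector}.
Our main result is that the list (\ref{e:list}) is complete for every $k \ge 5$.

\begin{theorem}\label{t:main}
Let $k \ge 5$. A graph $H \in \F_k$ is unavoidable if and only if $H$ or its complement is one of
$K_k$, $K_{1,k-1}$, $K_{2,3}$, $K_{3,4}$. Furthermore, the four-vertex graphs $C_4$, $2K_2$ and $P_4$ are avoidable.
\end{theorem}

In particular, for every $k \ge 8$ there are exactly four unavoidable graphs, and the theorem holds for both notions of avoidability.
The only graphs, of any order, that we cannot decide are the {\em paw} (a triangle with a pendant edge) and its complement.

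The first step of the proof applies to every vector $\vv$. A {\em card} of a graph $U$ is a graph $U-a$ obtained by deleting one vertex.
Cards are counted with multiplicity.

\begin{theorem}\label{t:cards}
Let $k \ge 3$ and $\vv \in {\mathbb R}^{\F_k}$. Then
$$
\nu_\vv \ \ge\ \min_{U \in \F_{k+1}} \ \max_{a \neq b}\ \frac{\vv_{U-a}+\vv_{U-b}}{2}\;,
$$
where $a,b$ range over the vertices of $U$. In particular, a family $\F \subseteq \F_k$ is avoidable unless some graph on $k+1$ vertices has at least $k$ cards in $\F$.
The same holds for tournaments and for edge-colorings.
\end{theorem}

We give three applications of these theorems.

\begin{theorem}\label{t:applic}
$ $
\begin{enumerate}
\item
Let $k \ge 5$ and fix a finite set of colors. An edge-coloring of $K_k$ is unavoidable if and only if it uses at most two colors and its color classes are graphs from
the list (\ref{e:list}).
\item
Let $k \ge 3$, $q \ge 2$ and $c$ be integers. The family of all $k$-vertex graphs whose degrees are all congruent to $c$ modulo $q$, other than $K_k$, $K_{1,k-1}$ and
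their complements, is avoidable.
\item
For odd $k \ge 3$, the family of all regular tournaments on $k$ vertices is avoidable.
\end{enumerate}
\end{theorem}
The second part contains the result on Eulerian graphs mentioned above. The case $k=3$ of the third part is the statement of Conjecture 1 in \cite{Y-vector}.

The proof of Theorem \ref{t:main} has two ingredients. The first is a geometric certificate. If $H$ is unavoidable, then the vertices of some graph can be represented by vectors
with mean zero so that every $k$-set with a nonpositive sum of pairwise inner products induces $H$.
The second is to take the $k$-set for which this sum is smallest and to resample its vertices.
Resampling one vertex shows that $H$ is a card of a vertex-transitive graph, possibly with a dominating or isolated vertex added.
Resampling a second vertex eliminates nearly all such graphs.

Several of the tools have earlier sources. Dual weightings are standard for fractional decompositions; see \cite{DP} for a recent example.
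Passing to the optimum of a quadratic form on the simplex goes back to Motzkin and Straus \cite{MS}, and the resulting definiteness is central to the work of
Brown, Erd\H{o}s and Simonovits \cite{BES}. Counting the copies of $H$ in a slightly larger graph, and prescribing the degree of one vertex of a set,
are both used in \cite{Y-pieces}. In particular, our Lemma \ref{l:degree} is a variant of the degree criterion proved there.

Section 2 constructs the certificate and proves Theorem \ref{t:cards}. Section 3 proves Theorem \ref{t:main} except for four small cases, which are treated in Section 4.
Theorem \ref{t:applic} is proved in Section 5.

\section{From decompositions to vectors}

\subsection{A geometric certificate}

A {\em tuple} is a multiset of vertices. We write $R+z$ and $R-a$ for the result of adding or removing one entry.
Suppose that each vertex $a$ is assigned a vector $u_a$ in a Euclidean space. For a tuple $R=\{a_1,\ldots,a_r\}$ put
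$$
\sigma(R)=\sum_{i} u_{a_i}\,, \qquad w(R)=\sum_{i<j} \langle u_{a_i},u_{a_j} \rangle\,,
$$
and call $w(R)$ the {\em weight} of $R$. Note that $w(R+z)=w(R)+\langle u_z,\sigma(R) \rangle$.

\begin{lemma}\label{l:cert}
Let $k \ge 3$, $\vv \in [0,1]^{\F_k}$ and $s > \nu_\vv$. There are a graph $G$, a probability distribution $x$ on $V(G)$ with full support, and vectors $u_a$ with
$\sum_a x_a u_a=0$, such that every $k$-tuple $S$ satisfies $w(S) > \vv_{G[S]}-s$ if its entries are distinct, and $w(S)>0$ otherwise.
The same holds for tournaments and for edge-colorings.
\end{lemma}
\Proof
Let $\epsilon=\min\{s-\nu_\vv,1\}$ and let $n$ be large. By (\ref{e:frac}) there is an $n$-vertex graph $G_0$ with $\nu^*_\vv(G_0) \le \nu_\vv$.
Linear programming duality gives real numbers on the pairs of vertices whose sum over each $k$-set $S$ is at least $\vv_{G_0[S]}$, and whose total is at most
$\nu_\vv\binom{n}{2}/\binom{k}{2}$. Subtract $(\nu_\vv+\epsilon)/\binom{k}{2}$ from each of them and call the results $y_{ab}$.
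Writing $y(A)$ for the sum over the pairs in $A$, we have for every $k$-set $S$
$$
y(S) \ge \max\{\vv_{G_0[S]}-s\,,\,-2\}\,, \qquad y(V(G_0)) \le -\epsilon\binom{n}{2}\Big/\binom{k}{2}\;.
$$
Among all sets of at least $k$ vertices let $A$ minimize $y(A)$, and put $h=|A|$.
Averaging over $k$-subsets gives $y(A) \ge -2\binom{h}{2}/\binom{k}{2}$, so $h$ tends to infinity with $n$.
By minimality, $d_a=\sum_{b \in A-a} y_{ab} \le 0$ for all $a \in A$.

We next bound the $y_{ab}$ from below. Put $\beta=\frac{k-2}{h-2}$ and $\gamma=\frac{(k-2)(k-3)}{(h-2)(h-3)} \le \beta$.
Averaging over the $k$-subsets of $A$ that contain $a$ and $b$ gives
$$
-2 \le (1-2\beta+\gamma)y_{ab}+(\beta-\gamma)(d_a+d_b)+\gamma y(A) \le (1-2\beta+\gamma)y_{ab}\;.
$$
Hence $y_{ab} \ge -3$ on $A$ when $n$ is large.

Define $y_{aa}=2k^2$. Then the sum of $y$ over the pairs of any $k$-tuple from $A$ with a repeated entry is positive.
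Also, the entries of the symmetric matrix $Y=(y_{ab})_{a,b \in A}$ sum to $2y(A)+2k^2h$, which is negative for large $n$.
Let $x$ minimize $x^TYx$ over all probability vectors, and let $\lambda<0$ be the minimum.
Restrict $Y$ to the support of $x$, and let $G$ be the subgraph induced by this support.
Optimality gives $Yx=\lambda {\bf 1}$, and $f^TYf \ge 0$ whenever the coordinates of $f$ sum to zero.
Every vector is the sum of such an $f$ and a multiple of $x$. So the matrix with entries $y_{ab}-\lambda$ is positive semidefinite and has $x$ in its kernel.
It is therefore the Gram matrix of vectors $u_a$ with $\sum_a x_au_a=0$. Since $\langle u_a,u_b \rangle > y_{ab}$, the required inequalities hold.
The argument does not depend on the kind of structure carried by the pairs.
\qed

\vspace{4pt}
From now on, a {\em random} vertex is one chosen according to $x$, independently of all other choices.
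As its vector has mean zero, adding random vertices to a tuple does not change the expected weight.
For the same reason, for every vector $\sigma$ there is a vertex $z$ with $\langle u_z,\sigma \rangle \le 0$.

\vspace{4pt}
\noindent
{\bf Proof of Theorem \ref{t:cards}.}
After scaling and adding a constant we may assume that $\vv \in [0,1]^{\F_k}$. Apply Lemma \ref{l:cert} with any $s>\nu_\vv$.
A random $k$-tuple has expected weight zero, and tuples with repeated entries have positive weight.
So the minimum weight of a $k$-tuple is some $-\mu<0$. Let $S$ attain it, choose $z$ with $\langle u_z,\sigma(S) \rangle \le 0$, and put $U=S+z$.
Then $w(U) \le -\mu$. Each pair of entries of $U$ lies in $k-1$ cards, so
$$
\sum_{a \in U} w(U-a) = (k-1)w(U) \le -(k-1)\mu\;.
$$
All $k+1$ terms are at least $-\mu$, so any two of them have a nonpositive sum.
In particular the entries of $U$ are distinct, since otherwise two cards would have a repeated entry.
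It follows that $\vv_{U-a}+\vv_{U-b} < 2s$ for all $a \neq b$. Letting $s$ tend to $\nu_\vv$ proves the inequality.
The statement about families is the case of an indicator vector.
\qed

\subsection{The certificate of an unavoidable graph}\label{ss:setup}

The following notation is in force until the end of Section 4. Let $H \in \F_k$ be unavoidable, where $k \ge 4$.
Apply Lemma \ref{l:cert} to the indicator vector of $\F_k \setminus \{H\}$ with $s=1$, and scale the vectors so that the minimum weight of a $k$-tuple is $-1$.
Call a $k$-tuple {\em good} if its entries are distinct and induce $H$, and {\em bad} otherwise. Thus
\begin{center}
good tuples have weight at least $-1$, and bad tuples have positive weight.
\end{center}
We may replace $G$ and $H$ by their complements at any time.

Fix a $k$-tuple $S$ of weight $-1$ and put $f(z)=\langle u_z,\sigma(S) \rangle$. Let $z_0$ minimize $f$, and write
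$$
U=S+z_0\,, \qquad m=-f(z_0) \ge 0\,, \qquad w(U)=-1-m\;.
$$
Let $Z$ be the set of vertices outside $S$ that have the same neighbors in $S$ as $z_0$, and let $\theta=x(Z)$.
Finally, let $b(z)$ be the number of $a \in S$ for which $S-a+z$ is bad. Note that $b(z)=k-1$ for $z \in S$.

\begin{lemma}\label{l:basic}
$ $
\begin{enumerate}
\item[(a)]
If a tuple $R$, completed to a $k$-tuple by random vertices, is good with probability $p$, then $w(R) \ge -p$.
\item[(b)]
Every $(k+1)$-tuple of weight at most $-1$ has distinct entries and at least $k$ good cards.
\item[(c)]
Every vertex $z$ satisfies $(k-1)f(z) \ge b(z)-2$. Furthermore, $\E\, b(z)<2$.
\end{enumerate}
\end{lemma}
\Proof
Part (a) holds because $w(R)$ is the expected weight of the completion. Part (b) was shown in the proof of Theorem \ref{t:cards}.
For (c) we have
$$
-(k-2)+(k-1)f(z)=\sum_{a \in S} w(S-a+z) \ge -(k-b(z))\,,
$$
with strict inequality when $b(z)>0$. Now use $\E f(z)=0$.
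\qed

\vspace{4pt}
The next lemma restricts the measure of a neighborhood $N(a)$ in $G$.

\begin{lemma}\label{l:degree}
Let $a \in V(G)$ and $\mu=(k-1)x(N(a))$. Suppose that $i,j$ are integers with $0 \le i \le \mu \le j \le k-1$, neither of which is a degree in $H$. Then
$$
(\mu-i)(j-\mu) > \mu\left(1-\frac{\mu}{k-1}\right).
$$
In particular, $\lfloor \mu \rfloor$ or $\lceil \mu \rceil$ is a degree in $H$.
\end{lemma}
\Proof
Let $p=x(N(a))$. The mean vectors of $N(a)$ and of its complement can be written as $(1-p)e$ and $-pe$ for some vector $e$ (take $e=0$ if $p=0$).
Let $I$ be the random variable with values in $\{i,j\}$ and mean $\mu$. Add to $a$ a total of $k-1$ independent vertices, $I$ of them random in $N(a)$ and the others random outside $N(a)$.
The resulting tuple is always bad. Given $I$, its expected weight is
$$
(I-\mu)\langle u_a,e \rangle+\frac{|e|^2}{2}\left((I-\mu)^2-I(1-p)^2-(k-1-I)p^2\right).
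$$
Averaging over $I$ gives $\frac12|e|^2\left({\rm Var}(I)-\mu(1-p)\right)>0$, which is the stated inequality.
If $j-i \le 1$, then $I$ has the least variance among integer variables with mean $\mu$.
Its variance is then at most the binomial variance $\mu(1-p)$, so this case cannot occur.
\qed

\section{Unavoidable graphs}

The graphs in (\ref{e:list}) are known to be unavoidable. To prove Theorem \ref{t:main} we assume that the unavoidable graph $H$ is not in (\ref{e:list})
and is not the paw or its complement, and we derive a contradiction.

\subsection{Graphs with many isomorphic cards}

Write $K_1 \vee X$ for the graph obtained from $X$ by adding a dominating vertex. The first lemma rests on the familiar fact that a regular graph can be reconstructed from any one card.

\begin{lemma}\label{l:structure}
Suppose that a graph $U$ on $k+1$ vertices has at least $k$ isomorphic cards. Then $U$ is vertex-transitive, or $U$ has a dominating or isolated vertex $c$ such that
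$U-c$ is vertex-transitive.
\end{lemma}
\Proof
Let $c$ be a vertex such that the cards $U-a$ with $a \neq c$ are isomorphic. Counting edges, all $a \neq c$ have the same degree $d$.

Suppose that $U$ is regular. An isomorphism from $U-a$ to $U-b$ maps $N(a)$ onto $N(b)$, since these are the vertices of degree $d-1$.
So it extends to an automorphism, and all vertices other than $c$ lie in one orbit. Either $c$ lies in that orbit too, or $c$ is fixed by all automorphisms.
In the latter case $c$ is dominating or isolated.

Suppose that $c$ has degree $d' \neq d$. The sum of the squared degrees of $U-a$ is the same for all $a \neq c$, and hence so is the sum of the degrees of the neighbors of $a$ in $U$.
This sum is $d^2+d'-d$ if $a$ is adjacent to $c$, and $d^2$ otherwise. So $c$ is dominating or isolated.
Then $U-c$ is regular and all its cards are isomorphic, so it is vertex-transitive by the previous argument.
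\qed

\begin{lemma}\label{l:replace}
Let $X$ be vertex-transitive of degree $d$, let $v \in V(X)$ and $Y=X-v$. Add to $Y$ a new vertex $z$ with $N(z) \neq N_X(v)$.
Then at most $d+1$ vertices $y \in V(Y)$ satisfy $Y-y+z \cong Y$. Unless $X$ is a disjoint union of cliques, at most $d$ vertices do.
\end{lemma}
\Proof
Let $L$ be the set of such vertices $y$, and put $D^+=N(z) \setminus N_X(v)$ and $D^-=N_X(v) \setminus N(z)$.
In $Y+z$, the vertices of $D^+$ have degree $d+1$, those of $D^-$ have degree $d-1$, and the other vertices of $Y$ have degree $d$.
Counting edges, every $y \in L$ has the same degree as $z$.

If $D^+$ is empty, then $z$ has degree less than $d$, so $L \subseteq D^-$ and $|L| \le d$. Otherwise take $c \in D^+$.
As $Y$ has maximum degree at most $d$, each $y \in L$ equals $c$ or is adjacent to $c$. So $|L| \le d+1$.
If equality holds, then $c \in L$, and hence $L \subseteq D^+$ by comparing degrees.
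The same argument then shows that $L$ is a clique. It is a component of $X$, so all components of $X$ are cliques.
\qed

\vspace{4pt}
Two vertices are {\em twins} if every other vertex is adjacent to both or to neither. This is an equivalence relation, and each class is a clique or an independent set.

\begin{lemma}\label{l:count}
Let $X$ be a vertex-transitive graph on $h \ge 4$ vertices, neither complete nor empty, and let $Y$ be its card. Add to $X$ a new vertex $z$ with arbitrary neighbors.
Let $\beta$ be the number of pairs $\{a,b\} \subset V(X)$ with $X-a-b+z \not\cong Y$.
\begin{enumerate}
\item[(a)] If $X$ or its complement is $2K_t$, then $\beta \ge \binom{t}{2}$.
\item[(b)] If $X$ or its complement is $C_5$ or $3K_2$, then $\beta \ge 5$.
\item[(c)] In all other cases $\beta \ge 2h-3$.
\end{enumerate}
\end{lemma}
\Proof
Taking complements if necessary, assume that $X$ has degree $d \le (h-1)/2$. For $h \le 7$ this leaves $2K_2$, $C_5$, $3K_2$, $2K_3$, $C_6$ and $C_7$.
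All twin classes of $X$ have the same size $t$. If $t \ge 2$, then either all twin pairs are adjacent or all are non-adjacent.
Since $X$ is regular, the number of other vertices adjacent to exactly one of two given vertices is even. So deleting a vertex creates no new twins, and every twin pair of $Y$ is a twin pair of $X$.

Suppose first that $z$ is a twin of some $v \in V(X)$, and let $T$ be the twin class of $v$ in $X$.
If $a,b \notin T$, then $X-a-b+z$ contains either $t+1$ mutual twins or a twin pair of the kind that does not occur in $X$.
So it is not isomorphic to $Y$, and $\beta \ge \binom{j}{2}$ where $j=h-t$. This suffices in case (a).
In the other cases there are at least three twin classes, so $j \ge 2h/3$. If $j \ge 6$, then $\binom{j}{2} \ge 3j-3 \ge 2h-3$.
If $j \le 5$, then $X$ is $C_5$, $3K_2$ or $C_6$, and $\binom{j}{2}$ is $6$, $6$ or $10$, respectively.

Suppose next that $z$ has no twin in $X$. Applying Lemma \ref{l:replace} to every card of $X$ gives $\beta \ge h(h-1-g)/2$,
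where $g=d+1$ if $X$ is a disjoint union of cliques and $g=d$ otherwise. This bound is $t(t-1)$ for $2K_t$, it is $5$ for $C_5$, and it is $9$ for $3K_2$ and $C_6$.
In all remaining cases $h-1-g \ge 4$, so $\beta \ge 2h$.
\qed

\vspace{4pt}
We now return to the setting of Subsection \ref{ss:setup}, and identify $U$ with the graph it induces. By Lemmas \ref{l:basic}(b) and \ref{l:structure}, after taking complements if necessary,
either $U=X$ or $U=K_1 \vee X$ for a vertex-transitive graph $X$. Since $H$ is not $K_k$, $K_{1,k-1}$ or the complement of one of them, $X$ is neither complete nor empty.
Given a vertex $z$, we call a pair $\{a,b\} \subset V(X)$ {\em good} or {\em bad for $z$} according to whether the $k$-tuple $U-a-b+z$ is good or bad.

\subsection{The case $U=X$}

If $k=4$, then $X=C_5$, which is treated in Section 4. Let $k \ge 5$, and choose $z$ with $\langle u_z,\sigma(U) \rangle \le 0$. Then
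$$
\sum_{\{a,b\} \subset U} w(U-a-b+z)=\binom{k-1}{2}w(U)+\binom{k}{2}\langle u_z,\sigma(U) \rangle \le -\binom{k-1}{2}\;.
$$
So more than $\binom{k-1}{2}$ pairs are good for $z$, and at most $2k-2$ are bad. We have $z \notin U$, as otherwise at least $\binom{k}{2}>2k-2$ pairs would be bad.
By Lemma \ref{l:count} with $h=k+1$, we may assume that $X=3K_2$ or $X=2K_t$. The first is treated in Section 4.

Let $X=2K_t$, so $H=K_{t-1} \cup K_t$ and $k=2t-1$. As $H$ is not in (\ref{e:list}), we have $t \ge 5$.
By Lemma \ref{l:replace}, $b(z) \ge t-1$ for every $z \notin Z$. Lemma \ref{l:basic}(c) then gives $(t-1)(1-\theta)<2$.
A vertex $a$ of the smaller clique of $S$ is adjacent to all of $Z$, so in Lemma \ref{l:degree} we have $\mu \ge (2t-2)\theta > 2t-6$.
The degrees in $H$ are $t-2$ and $t-1$, and hence $\mu<t$. This forces $t=5$ and $4<\mu<5$.
Now take $i=2$ and $j=5$ in Lemma \ref{l:degree}. We obtain $(\mu-2)(5-\mu)>\mu(1-\mu/8)$, that is, $(\mu-4)(7\mu-20)<0$, a contradiction.

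\subsection{The case $U=K_1 \vee X$}\label{ss:cone}

Let $c$ be the dominating vertex. Now $X$ has $k$ vertices and $H=K_1 \vee Y$, where $Y$ is the card of $X$.
If $k=4$, then $X$ is $C_4$ or $2K_2$, so $H$ is $K_4^-$ or the paw. Hence $k \ge 5$.
Since $X$ has no dominating vertex, it is a bad tuple, and $\eta=w(X)>0$. Put
$$
\ell(z)=\Big\langle u_z\,,\ u_c+\frac{k-2}{k}\,\sigma(X) \Big\rangle\,,
$$
and fix a vertex $z_1$ with $\ell(z_1) \le 0$. Then
$$
\sum_{\{a,b\} \subset X} w(U-a-b+z_1)=\binom{k-1}{2}w(U)-(k-2)\eta+\binom{k}{2}\ell(z_1) < -\binom{k-1}{2}\;.
$$
So more than $\binom{k-1}{2}$ pairs are good for $z_1$, and at most $k-2$ are bad. As before, $z_1 \notin U$.

\vspace{4pt}
\noindent
{\bf Case 1: $z_1$ is not adjacent to $c$.}
If $\{a,b\}$ is good for $z_1$, then the dominating vertex of $U-a-b+z_1$ lies in $X$, and its non-neighbors in $X$ are among $a,b$.
If the complement of $X$ had degree at least $2$, there would be at most $k \le \binom{k-1}{2}$ good pairs.
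So the complement of $X$ is a perfect matching with $r=k/2 \ge 3$ edges.

Let $\alpha$, $\gamma$ and $\kappa$ be the average inner products over the non-edges of $X$, the edges of $X$, and the edges from $c$ to $X$, respectively.
Every non-edge $\{a,b\}$ of $X$ is bad for $z_1$, since $U-a-b+z_1$ has no dominating vertex. Averaging over the $r$ non-edges and using $\ell(z_1) \le 0$, we get
$$
\alpha+2(r-2)\gamma+2\kappa>0\,, \qquad \mbox{while} \qquad \alpha+2(r-1)\gamma+2\kappa=\frac{w(U)}{r} \le -\frac1r\;.
$$
Hence $\gamma<-1/(2r)$. Also $\kappa<-1/(2r)$, because $w(U)=\eta+2r\kappa$.
The sets consisting of $c$ and one end of each non-edge therefore have average weight
$$
\binom{r}{2}\gamma+r\kappa<-\frac{r-1}{4}-\frac12 \le -1\;.
$$
This contradicts Lemma \ref{l:basic}(a).

\vspace{4pt}
\noindent
{\bf Case 2: $z_1$ is adjacent to $c$.}
Now a pair is good for $z_1$ if and only if $X-a-b+z_1 \cong Y$. By Lemma \ref{l:count} with $h=k$, the graph $X$ is $2K_t$ or $K_{t,t}$, where $\binom{t}{2} \le 2t-2$.
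So $t \in \{3,4\}$. Since $S$ is good, $z_0 \in X$, and we may take $Y=S-c$. Note that $H$ has exactly one dominating vertex. We claim that
\begin{equation}\label{e:bt}
b(z)=1 \mbox{ for } z \in Z\,, \qquad b(z) \ge t \mbox{ for } z \notin Z\;.
\end{equation}
This is clear for $z \in Z \cup S$, so take any other $z$.
Suppose that $z$ is adjacent to $c$. By Lemma \ref{l:replace}, applied to $X$ or its complement, $S-y+z$ is bad for at least $t-1$ vertices $y \in Y$.
The tuple $S-c+z$ is also bad, unless $z$ dominates $Y$, in which case $S-y+z$ is bad for all $y \in Y$.
Suppose that $z$ is not adjacent to $c$. Then $S-y+z$ can be good only if $Y-y$ has a dominating vertex.
This happens only when $Y=K_{2,3}$, and then for only two of its five vertices. This proves (\ref{e:bt}).

Some vertex $a \in Y$ is not adjacent to $z_0$, and hence has no neighbor in $Z$. For this vertex, the parameter of Lemma \ref{l:degree} satisfies
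\begin{equation}\label{e:mu}
\mu \le (k-1)(1-\theta)\;.
\end{equation}
Let $t=4$. By (\ref{e:bt}) and Lemma \ref{l:basic}(c), $\theta+4(1-\theta)<2$. So $\theta>2/3$ and $\mu<7/3$.
If $X=K_{4,4}$, the degrees in $H$ are $4,5,7$, contradicting Lemma \ref{l:degree}.
If $X=2K_4$, they are $3,4,7$, so $2<\mu<7/3$. Then $(\mu-2)(5-\mu)<1<\mu(1-\mu/7)$, again contradicting Lemma \ref{l:degree}.
The case $t=3$ is treated in Section 4.

\section{Small $k$}

Four cases remain: $U=C_5$, $U=3K_2$, $U=K_1 \vee 2K_3$ and $U=K_1 \vee K_{3,3}$.

\subsection{The case $U=C_5$}

Here $H=P_4$. Let $W$ be a $5$-tuple of minimum weight, and write $w(W)=-M$, so $M \ge 1$. By Lemmas \ref{l:basic}(b) and \ref{l:structure}, $W$ also induces $C_5$.
For $v \in W$ and any vertex $z$ put
$$
\eta_v=w(W-v)\,, \qquad g(z)=\langle u_z,\sigma(W) \rangle\,, \qquad \tau_v(z)=w(W-v+z)+M \ge 0\;.
$$
Then $\eta_v \ge -M$, $\sum_v \eta_v=-3M$, $\sum_v \tau_v(z)=4g(z)+2M$, and $\E\,\tau_v(z)=M+\eta_v$.

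The ten tuples consisting of $z$ and three vertices of $W$ have total weight $6g(z)-3M$.
Say that $z$ {\em copies} $v$ if $z$ and $v$ have the same neighbors in $W-v$. In this case the six tuples containing $v$ are bad, since $P_4$ has no twins.
The other four have total weight $3(\tau_v(z)-M)-\eta_v$. Hence
\begin{equation}\label{e:copy}
6g(z)>3\tau_v(z)-\eta_v \quad \mbox{if $z$ copies $v$.}
\end{equation}
If $z$ copies no vertex, then at most two of the ten tuples are good. Indeed, after taking complements we may assume that $z$ has at most two neighbors in $W$, and if it has two then they are adjacent.
So $z$ can only be an end of an induced $P_4$, and this happens in at most two ways. Thus $6g(z)>M$ for such $z$.

Since $\E\,g(z)=0$, some vertex $v_0 \in W$ has $\eta_{v_0}>0$. Write $\eta=\eta_{v_0}$ and $\tau=\tau_{v_0}$.
The relations among the $\eta_v$ give $\eta \le M$, and $\eta_v \le -\eta$ for $v \neq v_0$. Put $F(z)=6g(z)/\eta$.
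If $z$ copies $v_0$, then (\ref{e:copy}) gives $3\tau(z)<\eta(1+F(z))$. Otherwise $F(z)>1$, and $\tau(z) \le \frac23\eta F(z)+2M$.
In both cases
$$
\tau(z)<(M+\eta)(1+F(z))\;.
$$
But both sides have expectation $M+\eta$, a contradiction.

\subsection{The case $U=3K_2$}

Here $H=2K_2 \cup K_1$. Write $S=Y+a$, where $a$ is the isolated vertex. The vertices of $Z$ are adjacent to $a$.
By Lemma \ref{l:replace}, $b(z) \ge 3$ for $z \notin Z$. So by Lemma \ref{l:basic}(c), $\theta>1/3$, and $f(z) \ge 1/4$ for $z \notin Z$.
Lemma \ref{l:degree}, applied to $a$, gives $\theta<1/2$. Put $\rho=\theta/(1-\theta)$, so $1/2<\rho<1$.

Let $p$ be the mean vector of $Z$. The mean vector of the complement of $Z$ is $-\rho p$. Define
$$
\phi=\langle p,\sigma(S) \rangle\,, \qquad \xi=\langle p,u_a \rangle\,, \qquad \delta=-\langle u_a,\sigma(Y) \rangle\,,
$$
so that $w(Y)=\delta-1$. We have
\begin{equation}\label{e:three}
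\phi \le -\frac{1}{4\rho}\,, \qquad \xi \le \delta+\phi\,, \qquad \delta \le 2\theta=\frac{2\rho}{1+\rho}\;.
\end{equation}
The first inequality follows from $f \ge 1/4$ outside $Z$. The second is the average of $w(Y+z) \ge -1$ over $z \in Z$.
For the third, note that if $z \notin Z$, then at most two of the four tuples $S-y+z$ with $y \in Y$ are good.
So Lemma \ref{l:basic}(a) gives $-2-\delta=\sum_{y \in Y} w(S-y) \ge -4\theta-2(1-\theta)$.

Every $5$-tuple containing $a$ and two entries from $Z$ is bad. Choose these two entries at random in $Z$.
Choose the last two entries either at random outside $Z$, or as a uniformly chosen pair from $Y$. The expected weights give, respectively,
$$
2(1-\rho)\xi-D|p|^2>0\,, \qquad |p|^2+\xi+\phi-\frac{\delta}{3}-\frac16>0\,,
$$
where $D=4\rho-1-\rho^2>0$. Add $D$ times the second inequality to the first. The coefficient of $\xi$ is positive, so we may replace $\xi$ by $\delta+\phi$ and obtain
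$$
\frac23(2-\rho)(1+\rho)\,\delta+2\rho(3-\rho)\,\phi>\frac{D}{6}\;.
$$
By (\ref{e:three}) this implies $\frac43\rho(2-\rho)-\frac12(3-\rho)>D/6$, that is, $(\rho-1)(8-7\rho)>0$. This is false for $\rho<1$.

\subsection{The cases $U=K_1 \vee 2K_3$ and $U=K_1 \vee K_{3,3}$}

We continue with the notation of Subsection \ref{ss:cone}, where now $k=6$. Let $A$ and $B$ be the two twin classes of $X$.
A pair of vertices of $X$ is {\em inner} if it lies in $A$ or in $B$, and {\em crossing} otherwise.
Let $\alpha$, $-g$ and $\kappa$ be the average inner products over the inner pairs, the crossing pairs, and the edges from $c$ to $X$, respectively.
Then $\eta=6\alpha-9g$ and $\eta+6\kappa=-1-m$.
Let $s(z)$ and $s'(z)$ be the averages of $w(U-a-b+z)$ over the crossing pairs and over the inner pairs $\{a,b\}$, respectively. We have
\begin{eqnarray*}
s(z) & = & 2\alpha-4g+4\kappa+\ell(z) \ =\ -\frac{2+2m+\eta}{3}-g+\ell(z)\,,\\
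s'(z) & = & 3\alpha-3g+4\kappa+\ell(z) \ =\ s(z)+\frac{\eta}{6}+\frac{5g}{2}\;.
\end{eqnarray*}
Let $T$ be the set of vertices with at least two neighbors in each of $A$ and $B$, and put $y=x(T)$.

If $z \in T$, then every crossing pair is bad for $z$, so $s(z)>0$. Indeed, in a good tuple $U-a-b+z$ the unique dominating vertex must be $c$, so $X-a-b+z \cong Y$.
But $z$ still has neighbors in both $A$ and $B$. So this graph is connected when $Y=K_2 \cup K_3$, and contains a triangle when $Y=K_{2,3}$.

If $z \notin T$, then all pairs in $A$ or all pairs in $B$ are bad for $z$, so $s'(z)>-1/2$. This is clear for $z \in U$. Otherwise, suppose that some pair in $A$ is good for $z$.
If $X=K_{3,3}$, then $z$ is adjacent to all of $B$. If $X=2K_3$, then $z$ has a neighbor in $A$ and none in $B$.
In neither case can the symmetric statement hold as well.

The vertex $z_1$ has at most four bad pairs, so $z_1 \notin T$. From $s'(z_1)>-1/2$ and $\ell(z_1) \le 0$ we get $g>1/9$.
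Put $L=\frac12+\frac{\eta}{6}+\frac{5g}{2}$, so $L>3/4$. Outside $T$ we have both $s(z) \ge -1$ and $s(z)>-L$. Taking expectations, we find that
$(2+2m+\eta)/3+g$ is at most $1-y$, and also at most $(1-y)L \le L-3y/4$. These two inequalities say that
\begin{equation}\label{e:g}
1+4m+\eta+\frac92\, y \ \le\ 9g \ \le\ 3-6m-3\eta-9y\;.
\end{equation}
Next consider the nine sets $X-a-b$ with $\{a,b\}$ crossing. Their average weight is $2\alpha-4g=\eta/3-g$.
None of them has a dominating vertex, so it can be completed to a good tuple only by using a vertex of $T$.
Lemma \ref{l:basic}(a) gives $\eta/3-g \ge -2y$, that is, $9g \le 3\eta+18y$.
Adding this to the upper bound in (\ref{e:g}), and comparing with twice the lower bound, we obtain $14m+2\eta \le 1$. Hence $m<1/14$.

By (\ref{e:bt}) and Lemma \ref{l:basic}(c), $f(z) \ge 1/5$ outside $Z$. Since $f(z) \ge -m$ everywhere and $\E f(z)=0$, we get $\theta \ge 1/(1+5m)>14/19$.
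So the vertex in (\ref{e:mu}) has $\mu<25/19<4/3$. If $X=K_{3,3}$, the degrees in $H$ are $3,4,5$, contradicting Lemma \ref{l:degree}.
If $X=2K_3$, they are $2,3,5$, so $1<\mu<4/3$. Lemma \ref{l:degree} with $i=1$ and $j=4$ gives $\mu^2-5\mu+5<0$, which is false in this range.

This completes the proof of Theorem \ref{t:main}.
\qed

\subsection{The paw}

The remaining graph is a borderline case. Take three cliques $A,B,C$ with measures $1/3$, $1/2$, $1/6$. Join $C$ to $A \cup B$, with no edges between $A$ and $B$.
Represent the three cliques by vectors with Gram matrix
$$
\left(\begin{array}{rrr} 3 & -1 & -3 \\ -1 & 1 & -1 \\ -3 & -1 & 9 \end{array}\right).
$$
The vectors have mean zero, and the only $4$-sets of negative weight are paws. However, six other types of $4$-sets have weight exactly zero, so this just fails to be a certificate.

\begin{prob}
Is the paw avoidable?
\end{prob}

\section{Applications}

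\noindent
{\bf Proof of Theorem \ref{t:applic}.}
For the first part, the listed colorings are unavoidable already in host graphs with two colors. Conversely, let $H$ be an unavoidable coloring.
Each color class of $H$, viewed as a graph on $k$ vertices, is unavoidable, because a decomposition that avoids this graph in the corresponding color class of the host also avoids $H$.
Suppose that $H$ uses more than one color. By Theorem \ref{t:main}, each color class is a spanning complete bipartite graph or the complement of one.
Any two spanning complete bipartite graphs share an edge. Since $k \ge 5$, so do the complements of any two such graphs. Hence $H$ uses exactly two colors.

For the second part, suppose that the cards $U-a$ and $U-b$ both belong to the family. Every other vertex has the same degree modulo $q$ in these two cards,
so it is adjacent to both of $a,b$ or to neither. Thus $a$ and $b$ are twins. If $k$ cards belonged to the family, then each of them would contain $k-1$ mutual twins,
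and so would be $K_k$, $K_{1,k-1}$ or the complement of one of them. These graphs were excluded, so Theorem \ref{t:cards} applies.

For the third part, suppose that $U-a$ and $U-b$ are regular tournaments. Then every other vertex beats both of $a,b$ or neither.
The outdegrees of $a$ and $b$ therefore differ by one in every other card. So at most two cards of $U$ are regular, and Theorem \ref{t:cards} applies.
\qed

\end{document}
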